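\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Alc}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\Si}{\mathfrak{S}}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\Del}{\Delta}
\newcommand{\ol}{\overline}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\Pin}{\operatorname{Pin}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[Products of orthogonal and symplectic matrices]
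{Eigenvalues of products of orthogonal and symplectic matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Agnihotri-Woodward and Belkale found the inequalities which decide
whether unitary matrices with given spectra can have product $I$. We
show that if the spectra are closed under complex conjugation, then the
same inequalities guarantee a solution that is real orthogonal or
quaternionic. In odd dimension the solution is real, which is a
multiplicative version of a theorem of Belkale and Kumar. In even
dimension at least four, neither alternative can be omitted.

We then solve the eigenvalue problem for $\Spin(2p+1)$ using only the
Schubert calculus of ordinary Grassmannians.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cC_1,\ldots,\cC_l$ be conjugacy classes of unitary matrices.
Agnihotri and Woodward \cite{AW} and Belkale \cite{B1} proved that the
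equation $A_1\cdots A_l=I$, $A_j\in\cC_j$, can be solved exactly when the
eigenvalues satisfy a list of linear inequalities, indexed by
Gromov-Witten invariants of Grassmannians. The inequalities of degree
zero are those of Klyachko \cite{Kl} for sums of Hermitian matrices.
Teleman and Woodward \cite{TW} treated all simply-connected compact
groups. Their list was shortened by Ressayre \cite{Re} and by Belkale and
Kumar \cite{BK2}, who proved that the shorter list is irredundant. For
orthogonal and symplectic groups these answers require the quantum
cohomology of isotropic Grassmannians. For $SO(n)$ they give a union of
polytopes, coming from the different lifts to $\Spin(n)$.

For sums of matrices more is known. Belkale and Kumar \cite{BK1} showed
that Klyachko's inequalities already solve the additive problem for
$SO(2p+1)$ and for the compact symplectic group $Sp(p)\subset SU(2p)$.
Thus a complex solution with symmetric spectra can be replaced by a real
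one in odd dimension, and by a quaternionic one in even dimension.

We study the same question for products. The literal analogue fails for
$Sp(p)$ for every $p\ge2$, and it fails for $O(2p)$ for every $p\ge 1$.
Our main result, Theorem \ref{main}, says that the two failures never
occur together. If the classes are stable under complex conjugation, then
the inequalities of \cite{AW,B1} produce a solution in $O(n)$ or in
$Sp(n/2)$. In particular they solve the problem for $O(2p+1)$. Theorem
\ref{spin} does the same for $\Spin(2p+1)$, where one further copy of
Klyachko's inequalities is needed. Together with Belkale's recursion
\cite{B2}, this gives a description of the polytopes of type $B$ which
involves no cohomology.

A different reality property was proved by Falbel and Wentworth \cite{FW}
and Schaffhauser \cite{Sch}, who factor the matrices into anti-linear
involutions. The matrices in their solutions need not be real.

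The proof is an induction on $n$. The spectra that are solvable over
$\HH$ form a convex set. So do the spectra that are solvable over $\R$
for every choice of lifts to the double cover. A point outside two convex
sets can be moved along a ray which avoids both, as long as it has two
degrees of freedom. Either we reach a point where the unitary problem
stops being solvable, and there the Harder-Narasimhan filtration lowers
the dimension, or we reach a problem about involutions, which can be
solved by hand.

The results are stated in Section 3, and the induction occupies Sections
4 to 6. In Section 7 a character identity converts quaternionic solutions
into real solutions of one dimension more. Section 8 treats the spin
groups.

\section{Unitary inequalities (after Agnihotri-Woodward and Belkale)}

Fix $l\ge2$ and write $e(t)=e^{2\pi it}$. A {\em type} of rank $n$ is a
tuple $\cC=(\cC_1,\ldots,\cC_l)$ of conjugacy classes in $U(n)$. A {\em
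solution} of $\cC$ is a tuple $A_j\in\cC_j$ with $A_1\cdots A_l=I$. Direct
sums and complex conjugates of types are defined class by class. We call
$\cC$ {\em self-conjugate} if $\ol{\cC}=\cC$.

The classes in $SU(n)$ are parametrized by the alcove
$$ \Alc=\Big\{\lam\in\R^n \ \Big|\ \lam_1\ge\cdots\ge\lam_n\ge\lam_1-1,\
\sum\lam_i=0\Big\}, $$
the eigenvalues being $e(\lam_i)$. For $I=\{i_1<\cdots<i_r\}\subset
\{1,\ldots,n\}$ let $\sigma_I$ be the Schubert variety of $r$-planes $W$
with $\dim(W\cap F_{i_a})\ge a$ for all $a$, where $F_*$ is a complete
flag in $\C^n$. The invariant
$\langle\sigma_{I_1},\ldots,\sigma_{I_l}\rangle_d$ counts the maps
$\P^1\to G(r,n)$ of degree $d$ which send $l$ fixed points into general
translates of these varieties. It is zero if there are infinitely many.

\begin{theorem}[\cite{AW,B1}]\label{AWB}
The type given by $(\lam_1,\ldots,\lam_l)\in\Alc^l$ is solvable if and
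only if
\begin{equation}\label{ineq}
\sum_{j=1}^l\sum_{i\in I_j}\lam_{j,i}\le d
\quad\text{whenever}\quad
\langle\sigma_{I_1},\ldots,\sigma_{I_l}\rangle_d\ne0 .
\end{equation}
\end{theorem}

We call \eqref{ineq} the {\em quantum Horn inequalities}, and those with
$d=0$ the {\em classical} ones. A type in $U(n)$ is said to satisfy
\eqref{ineq} if the product of its determinants is $1$ and \eqref{ineq}
holds after the classes are moved into $SU(n)$ by scalars with product
$1$.

\section{Orthogonal and symplectic solutions}

\begin{theorem}\label{main}
A self-conjugate type $\cC$ of rank $n$ satisfies the quantum Horn
inequalities if and only if it has a solution in $O(n)$ or, $n$ being
even, a solution in $Sp(n/2)$. The second alternative can be omitted in
each of the following cases:
\begin{enumerate}
\item[(a)] $n$ is odd;
\item[(b)] some $\cC_j$ has determinant $-1$;
\item[(c)] there are eigenvalues $\eps_j\in\{1,-1\}$ of $\cC_j$ with
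$\eps_1\cdots\eps_l=1$.
\end{enumerate}
\end{theorem}

We will prove more in Theorem \ref{cover}. If $n$ is even and the
inequalities hold but there is no solution in $Sp(n/2)$, then the
$SO(n)$-conjugacy classes, and even their lifts to the double cover, can
be prescribed arbitrarily.

For the spin groups we need some notation. Let
$$ \Si_p=\{u\in\R^p\ |\ \tfrac12\ge u_1\ge\cdots\ge u_p\ge0\}. $$
For $n\ge2p$ let $s:\R^p\to\Spin(n)$ be the continuous homomorphism such
that $s(u)$ rotates the first $p$ coordinate planes through the angles
$2\pi u_1,\ldots,2\pi u_p$ and fixes the remaining coordinates. Put
$$ \lam(u)=(u_1,\ldots,u_p,0,\ldots,0,-u_p,\ldots,-u_1)\in\R^n . $$
We apply $\lam$ to $l$-tuples entry by entry. Every element of
$\Spin(2p+1)$ is conjugate to $\pm s(u)$ for some $u\in\Si_p$, so the next
theorem covers all conjugacy classes of that group.

\begin{theorem}\label{spin}
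Let $n>2p\ge2$ and $u=(u_1,\ldots,u_l)\in\Si_p^l$. Let
$\Pi(u)\subset\Spin(n)$ be the product of the conjugacy classes of
$s(u_1),\ldots,s(u_l)$, and let $u'$ be obtained from $u$ by replacing the
single coordinate $u_{l,1}$ with $1-u_{l,1}$. Then
\begin{enumerate}
\item[(i)] $1\in\Pi(u)$ if and only if $\lam(u)$ satisfies the quantum
Horn inequalities;
\item[(ii)] $-1\in\Pi(u)$ if and only if $\lam(u)$ satisfies the quantum
Horn inequalities and $\lam(u')$ satisfies the classical ones.
\end{enumerate}
\end{theorem}

The following examples, all with $l=3$, show the limits of Theorem
\ref{main}.

\begin{example}
Let $n=2p\ge4$ and let each class be that of $\diag(-1,-1,1,\ldots,1)$.
There is a real diagonal solution. Each class meets $Sp(p)$, but there is
no solution in $Sp(p)$. Indeed, three involutions with product $I$
commute, so they can be diagonalized together over $\HH$. Each would have
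exactly one entry $-1$, and then the product could not be $I$.
\end{example}

\begin{example}\label{noreal}
Let $n=2p$, let $\delta>0$ be small, and take the type $\lam(u)$ with
$$ u_1=(4\delta,\ldots,4\delta,\delta),\qquad
u_2=u_3=(2\delta,\ldots,2\delta,\delta). $$
It is solved by a sum of one-dimensional solutions and a solution in
$SU(2)$ with parameters $(\delta,\delta,\delta)$. Among the inequalities
\eqref{ineq} are Weyl's,
$$\lam_{a+b-1}(A_2A_3)\le\lam_a(A_2)+\lam_b(A_3),$$
and equality forces a common eigenvector with these eigenvalues (Theorem
\ref{MS}(ii) below). Here equality holds for $a=b=1$ if $p>1$. In a real
solution the eigenvector and its conjugate span an invariant real plane.
After removing $p-1$ such planes we would have three plane rotations
through $\pm2\pi\delta$ with product $I$. So there is no solution in
$O(2p)$.
\end{example}

\begin{example}
The condition on the product of signs in (c) is needed. Take $n=8$ and
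$$ u_1=(\tfrac12,5\delta,4\delta,4\delta),\qquad
u_2=u_3=(\tfrac14,4\delta,3\delta,0). $$
Each class has a real eigenvalue. The type is the sum of the
one-dimensional types $(\frac12,\frac14,\frac14)$, $(-4\delta,0,4\delta)$,
$(-4\delta,4\delta,0)$, their conjugates, and the $SU(2)$ type
$(5\delta,3\delta,3\delta)$, all of which are solvable. The argument of
Example \ref{noreal}, applied in turn with $(a,b)=(1,1),(3,1),(1,2)$,
reduces a real solution to a real solution of the last type. There is
none.
\end{example}

Outside the cases (a)--(c), Theorem \ref{main} does not say whether a real
solution exists, and in general it does not say whether a quaternionic one
does. For that one still needs the inequalities of \cite{TW,BK2}.

\section{Two convex sets}

We arrange self-conjugate types in families. In each family $\cC_j$ has
the eigenvalues $e(\pm u_{j,a})$, where $u_j\in\Si_{p_j}$, together with
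some {\em fixed} eigenvalues. There are two cases.

\vskip .05in
\noindent{\em Case I.} Here $n=2p+k$ with $k\in\{0,1,2\}$. For every $j$
we have $p_j=p$, and the fixed eigenvalue is $1$, taken $k$ times.

\vskip .05in
\noindent{\em Case II.} Here $n\ge2$ is even and $J\subset\{1,\ldots,l\}$
is a non-empty set of even size. For $j\in J$ we have $p_j=n/2-1$, and the
fixed eigenvalues are $1$ and $-1$. For $j\notin J$ we have $p_j=n/2$ and
no fixed eigenvalues.
\vskip .05in

Let $\B=\prod_j\Si_{p_j}$, and write $\cC(u)$ for the type given by
$u\in\B$. Let $\Del\subset\B$ be the closed set of $u$ for which $\cC(u)$
is solvable. We define two subsets of $\Del$.

In Case I, $\Del_\HH$ is the set of $u$ for which the type of rank $2p$
obtained by deleting the fixed eigenvalues has a solution in $Sp(p)$. If
$p=0$ this is the single point of $\B$. In Case II, $\Del_\HH$ is empty.

Let $\Pin(n)$ be the double cover of $O(n)$ generated by the unit vectors
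in the Clifford algebra with $e_i^2=1$. We let $\Del_\R$ be the set of $u$
with the following property: for {\em all} $x_1,\ldots,x_l\in\Pin(n)$
whose images lie in $\cC_1(u),\ldots,\cC_l(u)$, there are $g_j\in\Spin(n)$
such that
$$ (g_1x_1g_1^{-1})\cdots(g_lx_lg_l^{-1})=1 .$$
For $n=0$ we take $\Del_\R$ to be empty.

\begin{theorem}\label{cover}
In every family, $\Del=\Del_\R\cup\Del_\HH$.
\end{theorem}

The proof is completed in Section \ref{involutions}. It uses the following
convexity theorem, due to Meinrenken and Woodward \cite{MW} when all
$\kappa_j=1$ and to Meinrenken \cite{Me} in general. Let $K$ be a compact
simply-connected group and $\Gamma$ a group of diagram automorphisms. For
$\kappa\in\Gamma$, the $K$-conjugacy classes in $K\kappa\subset
K\rtimes\Gamma$ are parametrized, via $\xi\mapsto\exp(\xi)\kappa$, by an
alcove in the $\kappa$-fixed part of the Cartan subalgebra. If
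$\kappa_1\cdots\kappa_l=1$, then the tuples of classes in
$K\kappa_1,\ldots,K\kappa_l$ whose product contains $1$ form a convex
polytope in the product of these alcoves.

\begin{lemma}\label{convex}
The set $\Del_\HH$ is compact and convex. So is $\Del_\R$ if $n\ge3$.
\end{lemma}

\begin{proof}
The alcove of $Sp(p)$ is $\Si_p$, which proves the first statement.

For the second take $K=\Spin(n)$. If $n$ is even then conjugation by $e_n$
is a diagram automorphism and $\Pin(n)=K\rtimes\{1,e_n\}$. The elements
over $\cC_j(u)$ are $\pm h\,s(u_j)y_jh^{-1}$ with $h\in\Pin(n)$, where
$y_j=e_n$ if we are in Case II and $j\in J$, and $y_j=1$ otherwise. For
$u_j$ in the interior of $\Si_{p_j}$, the identity component of the
centralizer of $s(u_j)y_j$ is a torus. So the interior of the simplex meets
no wall, and the simplex lies in a single alcove. Multiplication by $-1$
and conjugation by $h$ act on the alcove by affine maps. Hence for each
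choice of the signs and of the elements $h$, the required property defines
the inverse image of a convex polytope under an affine map. The set
$\Del_\R$ is the intersection of these sets.
\end{proof}

We say that $u\in\Del$ {\em splits with remainder} $u^0$ if
\begin{equation}\label{split}
\cC(u)=\cW\oplus\ol{\cW}\oplus\cC(u^0),
\end{equation}
where $\cW$ is a solvable type of rank $r\ge1$, and $\cC(u^0)$ is a
solvable member of the family of rank $n-2r$ with the same fixed
eigenvalues.

\begin{lemma}\label{induct}
Suppose that $u$ splits with remainder $u^0$. If $u^0\in\Del_\HH$ then
$u\in\Del_\HH$, and if $u^0\in\Del_\R$ then $u\in\Del_\R$.
\end{lemma}

\begin{proof}
Let $(B_j)$ be a solution of $\cW$. The standard embeddings of $U(r)$ in
$Sp(r)$ and in $SO(2r)$ both give solutions of $\cW\oplus\ol\cW$. This
proves the first statement.

For the second, choose lifts $b_j\in\Spin(2r)$ of the $B_j$ with product
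$1$. Let $x_j\in\Pin(n)$ lie over $\cC_j(u)$. Its image is conjugate under
$O(n)$ to $B_j\oplus D_j$ for some orthogonal $D_j\in\cC_j(u^0)$. Since
$n>2r$, we may correct the conjugating matrix by a reflection of
$\R^{n-2r}$ and assume that it lies in $SO(n)$. So up to conjugation by
$\Spin(n)$ we have $x_j=b_jx_j^0$, with $x_j^0\in\Pin(n-2r)$ lying over
$\cC_j(u^0)$. The $x_j^0$ can be conjugated by $\Spin(n-2r)$ to have
product $1$, and the $b_j$ commute with $\Pin(n-2r)$.
\end{proof}

\section{Application of the Harder-Narasimhan filtration}

Fix distinct real points $z_1,\ldots,z_l\in\P^1$. We use the conventions
of \cite[Section 5]{AW} for parabolic bundles. The fiber at $z_j$ carries
a flag and weights $\lam_{j,1}\ge\cdots\ge\lam_{j,n}$, with the larger
weights attached to the smaller subspaces. The parabolic degree is the
degree plus the sum of all the weights, and the slope is the parabolic
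degree divided by the rank. A sub-bundle whose fiber at $z_j$ is in
Schubert position $I_j$ has the weights $\lam_{j,i}$, $i\in I_j$. Bundles
with flags of given rank, degree and flag type form an irreducible stack,
so we may speak of a general one.

\begin{theorem}[\cite{MS}, {\cite[Section 5]{AW}}, \cite{B1}]\label{MS}
Let $\lam_{j,1}\ge\cdots\ge\lam_{j,n}\ge\lam_{j,1}-1$, and let $\cC_j$ have
the eigenvalues $e(\lam_{j,i})$.
\begin{enumerate}
\item[(i)] Suppose that $\lam_{j,1}-\lam_{j,n}<1$ for all $j$. There is a
semi-stable parabolic bundle with these weights and slope $\mu$ if and
only if $e(\mu)I\in\cC_1\cdots\cC_l$.
\item[(ii)] Suppose that $\cC$ is solvable, and that a general bundle with
flags, of degree $-\sum\lam_{j,i}$, has a sub-bundle of degree $-d$ in
positions $I_1,\ldots,I_l$. Then $\sum_j\sum_{i\in I_j}\lam_{j,i}\le d$. In
case of equality, every solution has an invariant subspace on which $A_j$
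has the eigenvalues $e(\lam_{j,i})$, $i\in I_j$.
\end{enumerate}
\end{theorem}

One passes from the usual normalization to this one by adding constants to
the weights and by elementary transformations, as in \cite{AW}. The
statement on equality is used only in the examples. It holds because the
sub-bundle specializes to a sub-sheaf of the polystable bundle attached to
a solution, and a sub-sheaf of parabolic degree zero is a direct summand.

Belkale \cite{B1} used the Harder-Narasimhan filtration of a general bundle
to shorten the list \eqref{ineq}. We combine this idea with duality.

\begin{proposition}\label{boundary}
If $u\in\Del$ is a limit of points of $\B\setminus\Del$, then $u$ splits.
\end{proposition}

\begin{proof}
Since $\Del$ is closed, $u$ is the limit of a sequence of interior points
$v$ of $\B$ that are not in $\Del$. Consider the parabolic bundles of
parabolic degree zero whose weights are the $\pm v_{j,a}$, together with
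$0$ or $\frac12$ for each fixed eigenvalue $1$ or $-1$. Their ordinary
degree does not depend on $v$. None of them is semi-stable, by Theorem
\ref{MS}(i). Let $E$ be a general one, and let $G_1,\ldots,G_m$, $m\ge2$,
be its Harder-Narasimhan quotients, with slopes $\mu_1>\cdots>\mu_m$. Put
$W=G_1\subset E$.

The ranks, degrees and weights of the $G_i$ are constant on a dense open
subset of the stack. The parabolic dual negates the parabolic degree and
negates the weights modulo $\Z$, so it is an involution of this stack. It
reverses Harder-Narasimhan filtrations. Therefore $G_m$ has the rank,
degree and weights of the parabolic dual $W^*$. In particular
$\mu_m=-\mu_1$.

We claim that $W$ has none of the fixed weights $0,\frac12$. If $W$ had
one at $z_j$, then so would $G_m$. This is impossible when the weight has
multiplicity one.

There remains Case I with $k=2$. The underlying bundle of $E$ is then
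trivial. Give $\C^n$ a Hermitian form of signature $(p+2,p)$. The flags
$$ F_1\subset\cdots\subset F_p\subset F_p^\perp\subset\cdots\subset
F_1^\perp $$
are the real points of the partial flag variety for the real form
$SU(p+2,p)$. They are Zariski dense, so we may assume that the flags of $E$
are of this kind. For a sub-bundle $S$, the formula
$S^\dagger_z=(S_{\bar z})^\perp$ defines a holomorphic sub-bundle of
complementary rank and the same parabolic degree. So $\dagger$ reverses
the Harder-Narasimhan filtration, and $W\subset W^\dagger$. As $z_j$ is
real, the fiber $W_{z_j}$ is isotropic. The multiplicity of the weight $0$
in $W$ is the dimension of the image of $W_{z_j}\cap F_p^\perp$ in
$F_p^\perp/F_p$. The form is definite on this quotient, so the image is
zero. This proves the claim.

The underlying bundle of $E$ does not depend on $v$, so $\mu_1$ is
bounded, and hence so are all the $\mu_i$. After passing to a subsequence,
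the ranks, degrees and positions of the steps of the filtration do not
depend on $v$. The $\mu_i$ are then affine functions of $v$. Theorem
\ref{MS}(ii) gives $\mu_1(u)\le0$. Since $|\mu_i(v)|\le\mu_1(v)$, all the
$\mu_i(u)$ vanish.

Now apply Theorem \ref{MS}(i) to $G_i$ and let $v\to u$. By compactness of
the unitary group, the weights of $G_i$, evaluated at $u$, give a solvable
type. Let $\cW$ be the type obtained from $G_1$. Then $G_m$ gives $\ol\cW$,
and the sum of the other types contains all the fixed eigenvalues. This is
a decomposition \eqref{split}.
\end{proof}

\section{Products of involutions}\label{involutions}

At a vertex of $\B$ all the classes consist of involutions, among which we
count $\pm I$. Along an edge only one class varies.

\begin{lemma}\label{diagonal}
Let $\Psi$ be a vertex or an edge of $\B$ whose relative interior meets
$\Del$. Then at each vertex of $\Psi$ there is a solution by diagonal
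matrices with entries $\pm1$.
\end{lemma}

\begin{proof}
After a cyclic permutation we may assume that $\cC_1,\ldots,\cC_{l-1}$ are
constant on $\Psi$. Let $(A_j)$ be a solution at a point of the relative
interior. Fix a vertex of $\Psi$, and let $n_j(\pm1)$ be the multiplicities
of the eigenvalues of $\cC_j$ there. We claim that
\begin{equation}\label{parity}
\sum_{j=1}^l n_j(-\eps_j)\ge n
\quad\text{for all signs with } \eps_1\cdots\eps_l=-1 .
\end{equation}
The space $Y=\bigcap_{j<l}\ker(A_j-\eps_j)$ has codimension at most
$\sum_{j<l}n_j(-\eps_j)$, and $A_l$ acts on it as $-\eps_l$. The
multiplicity of a real eigenvalue does not drop when we pass from the
relative interior of $\Psi$ to a vertex. So $n_l(-\eps_l)\ge\dim Y$, which
proves \eqref{parity}.

The rest is the known integer decomposition property of the parity
polytope, for which we include a proof. Consider the $n\times l$ arrays of
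signs with $n_j(-1)$ minus signs in column $j$. Call a row odd if its
product is $-1$. The number of odd rows is even, because the determinants
have product $1$. Choose an array with the fewest odd rows, and suppose
that there are some.

If two odd rows differ in a column, exchanging these two entries makes
both rows even. So all odd rows are equal to one vector $\eps$. If an even
row differs from $\eps$ in more than one place, exchange one of these
entries with the corresponding entry of an odd row. The number of odd rows
is unchanged, but now two of them differ, which is impossible. Hence each
even row differs from $\eps$ in exactly one place. The sum in
\eqref{parity} is therefore the number of even rows, which is less than
$n$. This contradiction shows that there are no odd rows, and the columns
are the diagonals of a solution.
\end{proof}

\begin{lemma}\label{edge}
Let $n\ge3$. If $u\in\Del$ lies on a face of $\B$ of dimension at most
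one, then $u\in\Del_\R\cup\Del_\HH$.
\end{lemma}

\begin{proof}
Let $\Psi$ be the face containing $u$ in its relative interior, with
$\cC_1,\ldots,\cC_{l-1}$ constant as before. If these classes are all
scalar, then a solution consists of matrices $\pm I$. We are then in Case
I, and $u\in\Del_\HH$.

Otherwise some $\cC_j$ with $j<l$ consists of involutions other than $\pm
I$. In a suitable orthonormal basis, a lift of such an involution is
$x=\pm e_1\cdots e_a$ with $0<a<n$. Conjugation by $e_1e_n$ takes $x$ to
$-x$. Also, the $O(n)$-class of any involution is a single $SO(n)$-class,
because it commutes with a reflection. So at a vertex of $\Psi$, arbitrary
lifts can be conjugated by $\Spin(n)$ to lie over the solution of Lemma
\ref{diagonal}. Their product is then $\pm1$, and the sign can be corrected
in the $j$-th factor. Thus the vertices of $\Psi$ lie in $\Del_\R$, and by
Lemma \ref{convex} so does $u$.
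\end{proof}

\begin{proof}[Proof of Theorem \ref{cover}]
We use induction on $n$. Suppose first that $n\le2$. In Case I we have
$\Del=\Del_\HH$, since either $p=0$, or $n=2p=2$ and $Sp(1)=SU(2)$. In Case
II we have $\Del=\Del_\R$, since the non-identity component of $\Pin(2)$ is
a single $\Spin(2)$-conjugacy class.

Let $n\ge3$ and suppose that there is a point $u\in\Del$ outside
$\Del_\R\cup\Del_\HH$. Choose it in the relative interior of a face $\Psi$
of $\B$ of least possible dimension. By Lemma \ref{edge}, $\dim\Psi\ge2$.
By Lemma \ref{convex} there are linear forms $\alpha,\beta$ such that
$$ \alpha<\alpha(u)\ \text{ on }\Del_\R,\qquad
\beta<\beta(u)\ \text{ on }\Del_\HH. $$
Since $\dim\Psi\ge2$, there is a vector $\xi\ne0$ parallel to $\Psi$ with
$\alpha(\xi)=0$ and $\beta(\xi)\ge0$. The ray $u+\R_{\ge0}\,\xi$ misses
$\Del_\R\cup\Del_\HH$.

The ray leaves $\Psi$ through a smaller face. By the choice of $\Psi$, the
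point where it does so is not in $\Del$. So the last point of the ray that
lies in $\Del$ is a limit of points of $\B\setminus\Del$. It splits by
Proposition \ref{boundary}. By the induction hypothesis and Lemma
\ref{induct}, it lies in $\Del_\R\cup\Del_\HH$. This is a contradiction.
\end{proof}

\section{Spinor characters}

It is classical that the spinor characters of $\Spin(2p+1)$ are the
characters of $Sp(p)$ multiplied by the character of the basic spin
representation. We insert this fact into the Frobenius-type sum for
volumes of moduli spaces of flat connections, for which see Witten
\cite{Wi}.

\begin{proposition}\label{fourier}
Let $u\in\Si_p^l$. If the classes of $Sp(p)$ given by $u_1,\ldots,u_l$ have
$1$ in their product, then so do the classes of $s(u_1),\ldots,s(u_l)$ in
$\Spin(2p+1)$.
\end{proposition}

\begin{proof}
Let $K$ be $\Spin(2p+1)$ or $Sp(p)$, and let $z=\pm1\in K$. Take
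$g_1,\ldots,g_{l-1}\in K$ independent and Haar distributed, and define
$g_l$ by $g_1\cdots g_l=z$. Let $m_{K,z}$ be the joint law of their
conjugacy classes. Its support is the set of tuples of classes whose
product contains $z$. By Schur orthogonality, the character expansion of
$m_{K,z}$ with respect to Haar measure is
$$ \sum_V z_V(\dim V)^{2-l}\,\chi_V(g_1)\cdots\chi_V(g_l). $$
Here $V$ runs over the irreducible representations, $z_V$ is the sign by
which $z$ acts, and the sum converges as a distribution.

Index $V$ by its highest weight plus $\rho$, written
$\nu=(\nu_1>\cdots>\nu_p>0)$, and put
$$ S_\nu(x)=\det\big(\sin2\pi\nu_ax_b\big)_{a,b},\qquad
D(\nu)=\prod_a\nu_a\prod_{a<b}(\nu_a^2-\nu_b^2). $$
For both groups, Weyl's formulas give $\chi_V=S_\nu/S_\rho$ and $\dim
V=D(\nu)/D(\rho)$, and Haar measure has density proportional to $S_\rho^2$
on the alcove. So on the interior of $\Si_p^l$,
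$$ m_{K,z}=c_K\prod_jS_\rho(u_j)\sum_\nu z_\nu D(\nu)^{2-l}
\prod_jS_\nu(u_j)\,du,\qquad c_K>0 .$$

For $Sp(p)$ we have $\rho_C=(p,\ldots,1)$, and $\nu$ runs over the integer
vectors. For $\Spin(2p+1)$ we have $\rho_B=(p-\frac12,\ldots,\frac12)$, and
$\nu$ runs over the vectors in $\Z^p$ and in $(\Z+\frac12)^p$. The element
$-1$ acts non-trivially exactly for the integer vectors. Finally
$S_{\rho_C}(x)=S_{\rho_B}(x)\prod_a2\cos\pi x_a$. Hence on the interior of
$\Si_p^l$,
$$ m_{\Spin(2p+1),1}=m_{\Spin(2p+1),-1}
+\frac{c}{\prod_{j,a}\cos\pi u_{j,a}}\ m_{Sp(p),1},\qquad c>0 .$$
All three terms are positive measures. So in the interior, the support of
$m_{Sp(p),1}$ is contained in that of $m_{\Spin(2p+1),1}$. Since every
$g_j$ is Haar distributed, $m_{Sp(p),1}$ gives no mass to the boundary of
$\Si_p^l$. The result follows by taking closures.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
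Solutions in $O(n)$ and $Sp(n/2)$ are unitary, so the inequalities are
necessary. Suppose that they hold. Then $\cC$ is solvable by Theorem
\ref{AWB}.

If $n$ is even and some determinant is $-1$, then $\cC$ belongs to a family
of Case II, and Theorem \ref{cover} gives a real solution. If $n$ is even
and all determinants are $1$, then $\cC$ belongs to Case I with $k=0$, and
Theorem \ref{cover} gives a real or a quaternionic solution.

If $n$ is odd, multiply each $\cC_j$ by its determinant. If $n$ is even,
all determinants are $1$ and (c) holds, multiply each $\cC_j$ by $\eps_j$.
These signs have product $1$, so they do not affect the existence of
complex or of real solutions. The new type belongs to Case I, with $k=1$
or $k=2$ respectively. Points of $\Del_\R$ have real solutions by
definition. Since $k\ge1$, points of $\Del_\HH$ have real solutions by
Proposition \ref{fourier}. Theorem \ref{cover} finishes the proof.
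\end{proof}

\section{Spin groups}

We now prove Theorem \ref{spin}. After appending zeros to the $u_j$ we may
assume that $k=n-2p$ is $1$ or $2$. We work in this family of Case I. By
Theorem \ref{AWB}, $\Del$ is the convex set of $u$ such that $\lam(u)$
satisfies \eqref{ineq}. Part (i) follows at once from Theorem \ref{cover}
and Proposition \ref{fourier}. For part (ii) we need to know what happens
at the far end of a ray from the origin.

\begin{lemma}\label{outer}
Let $u\in\Del$ be an interior point of $\B$ such that $tu\notin\Del$ for
all $t>1$. Then $u\in\Del_\R$.
\end{lemma}

\begin{proof}
For parabolic bundles $S,T$ with weights in $(-\frac12,\frac12)$, let
$\chi(S,T)$ be the Euler characteristic of the sheaf of homomorphisms
$S\to T$ that respect the filtrations by weight. By Riemann-Roch,
$$ \chi(S,T)=\rk S\,\rk T+\rk S\,\deg T-\rk T\,\deg S-N(S,T), $$
where $N(S,T)$ is the number of pairs consisting of a weight of $S$ and a
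strictly smaller weight of $T$ at the same point. Suppose that $S$ and $T$
are semi-stable. Then there is no non-zero homomorphism if $S$ has the
larger slope, or if the slopes are equal and $S,T$ have no weight in common
at $z_1$. In either case $\chi(S,T)\le0$.

Run the proof of Proposition \ref{boundary} with $v=tu$, $t\downarrow1$,
and let $u^0$ be the remainder. Let $W$ have rank $r$ and degree $-d$. Its
parabolic degree vanishes at $u$, so at $tu$ it equals $(t-1)d$. Hence
$d>0$.

The number $\chi(W,E/W)=\sum_{i>1}\chi(W,G_i)$ is the expected dimension of
the space of sub-bundles with the rank, degree and positions of $W$. This
space is non-empty for general flags, so the number is non-negative by
Kleiman's transversality theorem. No term of the sum is positive, so every
term vanishes. If $V$ is the sum of the $G_i$ with $1<i<m$, we get
$$ \chi(W,V)=0,\qquad \chi(W,W^*)=0 .$$

The sheaf of homomorphisms $W\to W^*$ consists of the bilinear forms on $W$
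which vanish at each $z_j$ on pairs of vectors whose weights have positive
sum. It is the direct sum of its symmetric and alternating parts. It has no
global sections, because $W$ is semi-stable of positive slope at $tu$.
Hence both parts have Euler characteristic zero. Let $b$ be the total
number of positive weights of $W$. The ranks of $S^2W^*$ and $\Lambda^2W^*$
differ by $r$, their degrees by $2d$, and the numbers of vanishing
conditions by $b$. So $r+2d-b=0$. For the trivial line bundle $\cO$ with
zero weights this gives
$$ \chi(W,\cO)=r+d-b=-d .$$

Suppose that $u^0\in\Del_\HH$. By Theorem \ref{MS}(i) there is a
semi-stable bundle $V'$ of slope zero and rank $2(p-r)$ with the weights
$\pm u^0_{j,a}$, where $V'=0$ if $r=p$. There is also a semi-stable bundle
$W'$ of slope zero with the weights of $W$ evaluated at $u$, and its degree
is $-d$. The weights at $u$ and at $tu$ are ordered in the same way, so
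$$ \chi(W',V')=\chi(W,V)-k\,\chi(W,\cO)=kd>0 .$$
But $W'$ and $V'$ have no weight in common, since $u$ is an interior point
of $\B$. This contradiction and Theorem \ref{cover} show that
$u^0\in\Del_\R$. Then $u\in\Del_\R$ by Lemma \ref{induct}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spin}(ii)]
Subtracting $1$ from $u_{j,1}$ changes $s(u_j)$ to $-s(u_j)$. Since $n>2p$,
changing the sign of a coordinate does not change the conjugacy class. So
$-s(u_l)$ is conjugate to $s(u_l')$. The vectors $u_j'$, extended by zero
if $k=2$, lie in the alcove of $\Spin(n)$. Let $P$ be the convex polytope
of tuples of classes in $\Spin(n)$ whose product contains $1$. Then
$$ -1\in\Pi(u)\iff u'\in P .$$

Suppose that $u'\in P$. Projecting to $SO(n)$ shows that $u\in\Del$. Since
$0\in P$, we also have $u'/2\in P\cap\B\subset\Del$. The classical
inequalities are homogeneous, so $\lam(u')$ satisfies them.

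Conversely, suppose that $u\in\Del$ and $u'\notin P$. By Teleman and
Woodward \cite[Theorem 1.1]{TW}, applied to each factor if $n=4$, the
polytope $P$ is cut out of the product of alcoves by inequalities
$\sum_j\langle\eta_j,\xi_j\rangle\le d$. Here $d$ is a non-negative integer
and the $\eta_j$ are Weyl conjugates of a fundamental weight. In
particular their coordinates have absolute value at most $1$. Choose an
inequality that $u'$ violates, and define an affine function on $\B$ by
$$ f(v)=\sum_j\langle\eta_j,v_j'\rangle-d .$$
Then $f(u)>0$, and $f(v)\le0$ whenever $-1\in\Pi(v)$.

The convex set $\Del$ contains interior points of $\B$, because $\Del_\HH$
does. So there is an interior point $v$ of $\B$ with $v\in\Del$ and
$f(v)>0$. Let $w$ be the largest multiple of $v$ that lies in $\Del$. If
some $w_{j,1}$ equals $\frac12$, then $s(w_j)$ is conjugate to $-s(w_j)$,
and $-1\in\Pi(w)$ by part (i). Otherwise $w$ is an interior point of $\B$,
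and $-1\in\Pi(w)$ by Lemma \ref{outer}. In both cases $f(w)\le0$. Since $v$
lies between $0$ and $w$, we obtain
$$ 0<f(0)=\eta_{l,1}-d\le1-d .$$
Thus $d=0$, and no positive multiple of $u'$ lies in $P$.

If $\lam(u')$ satisfied the classical inequalities, then $\lam(tu')$ would
satisfy all of \eqref{ineq} for small $t>0$. Part (i) would then give
$tu'\in P$. So $\lam(u')$ violates a classical inequality.
\end{proof}

\begin{remark}
The rational points of $P$ are the tuples of weights, divided by the level,
for which some multiple has a non-zero space of genus zero conformal blocks
\cite[Section 1]{TW}. So Theorem \ref{spin} also decides, up to scaling,
which fusion coefficients of $\Spin(2p+1)$ are non-zero.
\end{remark}

\end{document}
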